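\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\wgg}{\widetilde{\mathfrak{g}}}
\newcommand{\agg}{\widehat{\mathfrak{g}}}
\newcommand{\wh}{\widetilde{\mathfrak{h}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\hotimes}{\mathbin{\widehat{\otimes}}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corr}[theorem]{Corollary}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

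\begin{document}
\title[Traces of intertwiners as pairings of singular vectors]{Traces of intertwiners for quantum affine algebras\\ as pairings of singular vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Etingof-Schiffmann-Varchenko, in the form stated by Sun, that normalized traces of intertwiners for an untwisted quantum affine algebra are symmetric in their two weights and satisfy the Macdonald-Ruijsenaars equations, the $q$-KZB equations, and their duals. We evaluate the trace over a Verma module as a pairing of two singular vectors, one for each weight. This yields the symmetry directly and reduces the difference equations to elementary properties of traces. No central elements or radial parts are needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives a new proof of the five main theorems of Sun's paper \cite{Sun}: a symmetry identity and four systems of difference equations for traces of intertwiners of $U_q(\agg)$. In other conventions, these results are due to Etingof-Schiffmann-Varchenko \cite{ESV}. Their finite-type versions are due to Etingof-Varchenko \cite{EV}.

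In \cite{EV, Sun}, most of the work goes into the Macdonald-Ruijsenaars equations. One computes the radial parts of certain central elements, meets an unknown coefficient, and identifies it with a ratio of Weyl denominators by solving a coproduct identity. The symmetry is deduced afterwards, from uniqueness of formal solutions. We prove the symmetry first, from a closed formula for the trace, and none of these steps is then required.

We now state the results and compare the method with earlier work. Full definitions are in Sections \ref{sec:qa} and \ref{sec:inter}.

\subsection{Normalized trace functions}

Let $\lambda, \mu \in \wh^*$ be affine weights of levels $\omega, k$. They are the pairs written $(\lambda, \omega)$ and $(\mu, k)$ in \cite{Sun}. Let $\rho$ be the affine Weyl vector, $M(\mu)$ the Verma module of highest weight $\mu - \rho$, and $\delta_q(\lambda) = \Tr|_{M(0)}(q^{2\lambda})^{-1}$ the Weyl denominator. For $1 \le j \le n$, let $V_j$ be the loop module, in a variable $z_j$, of a finite-dimensional $U_q(\agg)$-module. Put
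\[
\bV = (V_1, \ldots, V_n), \qquad \bV^* = (V_n^*, \ldots, V_1^*), \qquad V = V_1 \otimes \cdots \otimes V_n.
\]
The trace function and its normalization are the operators on $V[0]$ given by
\begin{align}
\Psi^{\bV}(\lambda, \mu)(v_1 \otimes \cdots \otimes v_n) &= \Tr|_{M(\mu)}\big(\Phi^{v_1} \cdots \Phi^{v_n} q^{2\lambda}\big), \nonumber\\
F^{\bV}(\lambda, \mu) &= \delta_q(\lambda)\, \JJ_{\bV}(\lambda)^{-1}\, \Psi^{\bV}(\lambda, \mu)\, \QQ_{\bV^*}(\mu)^{-\top}. \label{eq:F}
\end{align}
Here $\Phi^v$ is the intertwiner with leading term $v$, $\JJ$ is the fusion operator, $\QQ$ is its contraction, and $\top$ denotes transposition. The operator $F^\bV$ is a matrix-valued function of $z_1, \ldots, z_n$, and the function $F^{V_1, \ldots, V_n}$ of \cite{Sun} is the corresponding tensor $\sum F^\bV v \otimes v^*$. As there, all identities are identities of formal series.

{\renewcommand{\thetheorem}{\ref{thm:sym}}
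\begin{theorem}[Macdonald symmetry identity]
We have $F^{\bV}(\lambda, \mu)^\top = F^{\bV^*}(\mu, \lambda)$.
\end{theorem}
\addtocounter{theorem}{-1}}

\subsection{Macdonald-Ruijsenaars and dual Macdonald-Ruijsenaars equations}

Let $W$ be a lowest weight $U_q(\wgg)$-module with character $\chi_W$. It need not be integrable. With $\RR$ the exchange operator and $T_\nu f(\lambda) = f(\lambda - \nu)$, set
\[
\DD_W = \sum_{\nu \in \wh^*} \Tr|_{W[\nu]}\Big(\RR_{WV_1}(\lambda - h^{(2 \cdots n)}) \cdots \RR_{WV_n}(\lambda)\Big) T_\nu.
\]
Let $\DD_W^\vee$ be the same operator formed from $\bV^*$ and $\mu$ in place of $\bV$ and $\lambda$.

{\renewcommand{\thetheorem}{\ref{thm:mr}}
\begin{theorem}[Macdonald-Ruijsenaars equations and their duals]
For $F = F^\bV(\lambda, \mu)$ we have
\[
\DD_W F = \chi_W(q^{-2\mu}) F \qquad \text{and} \qquad \DD_W^\vee F^\top = \chi_W(q^{-2\lambda}) F^\top.
\]
\end{theorem}
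\addtocounter{theorem}{-1}}

\subsection{$q$-KZB and dual $q$-KZB equations}

Let $\Gamma_j f(\lambda) = f(\lambda - h^{(j)})$, and set $\KK_j = (\RR_j^+)^{-1} \Gamma_j \RR_j^-$, where
\begin{align*}
\RR_j^+ &= \RR_{V_nV_j}(\lambda) \cdots \RR_{V_{j+1}V_j}(\lambda - h^{(j+2 \cdots n)}),\\
\RR_j^- &= \RR_{V_jV_1}(\lambda - h^{(2 \cdots j-1)} - h^{(j+1 \cdots n)}) \cdots \RR_{V_jV_{j-1}}(\lambda - h^{(j+1 \cdots n)}).
\end{align*}
Let $D_j$ act on $V_1[\nu_1] \otimes \cdots \otimes V_n[\nu_n]$ by the scalar
\begin{equation} \label{eq:dj}
d_j = q^{2(\mu, \nu_j) + (\nu_j, \nu_j) + 2\sum_{i<j}(\nu_i, \nu_j)}.
\end{equation}
Let $\KK_j^\vee$ and $D_j^\vee$ be formed in the same way from the list $\bV^*$ and its member $V_j^*$, with $\lambda$ and $\mu$ interchanged.

{\renewcommand{\thetheorem}{\ref{thm:kzb}}
\begin{theorem}[$q$-KZB equations and their duals]
For $F = F^\bV(\lambda, \mu)$ and $1 \le j \le n$ we have
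\[
F = \KK_j F D_j \qquad \text{and} \qquad F^\top = \KK_j^\vee F^\top D_j^\vee.
\]
\end{theorem}
\addtocounter{theorem}{-1}}

To recover the notation of \cite{Sun}, let $\delta$ be the null root. The shift $\lambda \mapsto \lambda - a\delta$ affects $F$ only through its prefactor $q^{2(\lambda, \mu)}$, and so multiplies it by $q^{-2ka}$. This accounts for the factor $q^{-2ka}$ in the operator $\DD_W$ of \cite{Sun}. It also shows that our $\Gamma_j$ includes the substitution $z_j \mapsto q^{-2k}z_j$. If we apply Theorem \ref{thm:kzb} to vectors constant in $z$ and replace $z_j$ by $q^{2k}z_j$, we obtain the form used there,
\[
F(z_1, \ldots, q^{2k}z_j, \ldots, z_n) = (K_j \otimes D_j) F(z_1, \ldots, z_n).
\]
The dual equations translate in the same way, with $\omega$ for $k$. The three theorems above are thus \cite[Theorems 6.1, 7.1, 8.1, 9.1, 9.2]{Sun}, with two misprints corrected. In \cite{Sun}, $\Gamma_j$ is printed as a shift by $+h^{(j)}$, and $D_j$ lacks the factor $2$ in front of the sum in (\ref{eq:dj}); the same holds for their duals. The remark ending Section \ref{sec:kzb} shows that the printed equations fail in their leading terms.

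\subsection{The method and earlier work}

A Verma module is free over the negative part $U^-$ of the algebra, so the trace of an intertwiner is a linear functional of its singular vector. Cyclicity of the trace gives a recursion for this functional. Our main observation is that, under Lusztig's form on $U^-$, this is the recursion defining a singular vector for the \emph{other} weight. The resulting formula, Proposition \ref{prop:closed}, treats $\lambda$ and $\mu$ alike.

The closest precedent is due to Felder-Varchenko \cite[Theorems 3.1 and 8.1]{FV}. In finite type, they express the trace through the coordinates of the singular vector, with coefficients given by sums over permutations. The new point here is to recognize such coefficients as a second singular vector and to deduce the symmetry. Special cases of the symmetry in type A were proved by other methods in \cite{EK, ESt}. De Clercq-Reshetikhin-Stokman \cite{DRS} derive the dual equations graphically in finite type, but take the symmetry from \cite{EV}.

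The supporting arguments are adapted from earlier work and are proved here in full. Singular vectors are built from an inverse Shapovalov form as in \cite[Proposition 2.1]{ESt}. The description of $\QQ$ as a pairing of intertwiners goes back to \cite{EV1}. Proposition \ref{prop:compare} uses the argument of \cite[Corollary 2.6]{EV}. The trace manipulations in Sections \ref{sec:mr} and \ref{sec:kzb} are those used for the dual equations in \cite{EV, Sun}.

\subsection{Organization of the paper}

Section \ref{sec:qa} fixes notation and lists the standard facts that we quote. Section \ref{sec:inter} constructs intertwiners and derives their fusion rules. Section \ref{sec:tr} contains the closed formula. The three theorems are proved in Sections \ref{sec:sym}, \ref{sec:mr}, and \ref{sec:kzb}.

\section{Quantum affine algebras and $\cR$-matrices} \label{sec:qa}

In this section we set up the algebra, recall Lusztig's form and the $\cR$-matrix, and specify the completions in which we work.

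\subsection{Quantum affine algebra}

Identify $\wh$ with $\wh^*$ by the standard invariant form. Let $\alpha_0, \ldots, \alpha_r$ be the simple roots and $Q_+$ their non-negative integer span, so that $2(\rho, \alpha_i) = (\alpha_i, \alpha_i)$. Fix $0 < |q| < 1$ and a value of $\log q$. The algebra $U = U_q(\wgg)$ has generators $e_i, f_i$ of weights $\pm\alpha_i$ and $q^h$ for $h \in \wh$. With $K_i = q^{\alpha_i}$, they satisfy the quantum Serre relations and $[e_i, f_j] = \delta_{ij}(K_i - K_i^{-1})/(q - q^{-1})$. As in \cite{Sun},
\[
\Delta e_i = e_i \otimes 1 + K_i \otimes e_i, \qquad \Delta f_i = f_i \otimes K_i^{-1} + 1 \otimes f_i, \qquad Se_i = -K_i^{-1}e_i, \qquad Sf_i = -f_iK_i.
\]
In particular $S^2$ is conjugation by $q^{-2\rho}$. Let $U^+$ and $U^-$ be generated by the $e_i$ and the $f_i$, with weight spaces $U^\pm_{\pm\beta}$.

Let $\vartheta$ be the automorphism that exchanges $e_i$ with $f_i$ and inverts $q^h$; it reverses the coproduct. Let $u \mapsto u^\circ$ be the anti-automorphism that fixes $e_i, f_i$ and inverts $q^h$, and put $\overline{u} = \vartheta(u^\circ)$. If $\beta = \alpha_{i_1} + \cdots + \alpha_{i_m}$ and $N = \sum_{a<b}(\alpha_{i_a}, \alpha_{i_b})$, then monomials $e \in U^+_\beta$ and $f \in U^-_{-\beta}$ satisfy $S(e) = (-1)^m q^N q^{-\beta} e^\circ$ and $S(f) = (-1)^m q^{-N} f^\circ q^\beta$. Therefore
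\begin{equation} \label{eq:antipode}
S(u) = u^\circ = \vartheta(\overline{u}) \qquad \text{for } u \in U^-_{-\beta}U^+_\beta.
\end{equation}

\subsection{Lusztig's form and the universal $\cR$-matrix}

We quote two standard facts. See \cite[1.2, 3.1.6, 4.1, 32.1--32.2]{Lus} and \cite{Dri}, and see \cite{Dam} for the pairing and the $\cR$-matrix in affine type.

First, $U^-$ has a non-degenerate symmetric bilinear form with $(1,1) = 1$, for which distinct weight spaces are orthogonal and $b \mapsto b^\circ$ is an isometry. If $\partial_i$ and $\partial_i'$ are the adjoints of left and right multiplication by $f_i$, then, with the normalization $(f_i, f_i) = -(q - q^{-1})^{-1}$,
\begin{equation} \label{eq:comm}
[e_i, b] = \partial_i'(b)K_i^{-1} - K_i\partial_i(b) \qquad \text{for } b \in U^-.
\end{equation}
The symbol $\sum_b$ will denote a sum over a homogeneous orthonormal basis of $U^-$. Inside such a sum, $-\beta$ is the weight of $b$.

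Second, there is a universal $\cR$-matrix with $\cR^{21} = \Theta q^{-\Omega}$. Here $\Theta = \sum_\beta \Theta_\beta$ with $\Theta_0 = 1$ and $\Theta_\beta \in U^-_{-\beta} \otimes U^+_\beta$, and $q^\Omega$ acts on vectors of weights $\nu, \nu'$ by $q^{(\nu, \nu')}$. It satisfies $\cR\Delta = \Delta^{21}\cR$ and
\[
(\Delta \otimes 1)\cR = \cR^{13}\cR^{23}, \qquad (1 \otimes \Delta)\cR = \cR^{13}\cR^{12}, \qquad (S \otimes 1)\cR = \cR^{-1}, \qquad (S \otimes S)\cR = \cR.
\]

\subsection{Modules and completions}

All modules are weight modules. The restricted dual $X^*$ has the action $\langle uw, v\rangle = \langle w, S(u)v\rangle$, so that evaluation $X^* \otimes X \to \CC$ is a module map. The dual of a loop module is the loop module of the dual, paired by the constant term.

We recognize tensor factors by their labels and omit flips. The order in which factors are written only specifies the action of $U$. Thus $\cR_{XY}$, with the first leg of $\cR$ acting on $X$, is a module map $X \otimes Y \to Y \otimes X$, and its transpose is $\cR_{X^*Y^*}$. We write $h^{(i \cdots j)}$ for the total weight of factors $i, \ldots, j$ of the input vector, and $q_X^{2\mu}$ for $q^{2\mu}$ acting on the factor $X$. For a list $\bX = (X_1, \ldots, X_m)$, put $\bX^* = (X_m^*, \ldots, X_1^*)$ and $X^\op = X_m \otimes \cdots \otimes X_1$.

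Put $x^\beta = q^{-2(\lambda, \beta)}$, $y^\beta = q^{-2(\mu, \beta)}$, $x_i = x^{\alpha_i}$, and $y_i = y^{\alpha_i}$. Scalars and vectors are power series in the $x_i^{1/2}$ and $y_i^{1/2}$, up to exponential prefactors such as $q^{2(\lambda, \mu)}$ or $q^{(\nu, \mu)}$. Call an operator on $m$ tensor factors \emph{finite} if each of its power series coefficients is a finite sum of elements of $U^{\otimes m}$ times functions of the weights. Finite operators act on arbitrary formal sums of weight vectors, and they commute with module maps applied to any one factor.

The $\cR$-matrix is not finite. We complete each weight space of $X_1 \otimes \cdots \otimes X_m$ by allowing formal sums in which every partial weight $\nu_1 + \cdots + \nu_p$ stays in finitely many cones $\kappa - Q_+$. All finite operators and all $\cR_{X_lX_i}^{\pm1}$ with $l > i$ act on this completion. For loop modules it consists of Laurent series in $z_2/z_1, \ldots, z_m/z_{m-1}$. Each product of $\cR$-matrices below is taken in this completion, for one fixed order of the factors.

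\section{Intertwiners, fusion operators, and exchange operators} \label{sec:inter}

In this section we construct intertwiners with the auxiliary module on either side of the Verma module. Those with the module on the right appear in (\ref{eq:F}). Those with the module on the left have finite fusion operators, and we compute with them.

\subsection{Universal operators}

The fusion operator $\JJ(\mu) = \sum_\beta \JJ_\beta$, with $\JJ_0 = 1$ and $\JJ_\beta$ of weights $(-\beta, \beta)$, is defined by the ABRR equation \cite{ABRR}
\begin{equation} \label{eq:abrr}
\JJ(\mu) = \cR^{21}\LL(\mu), \qquad \text{where} \qquad \LL(\mu) = \sum_\beta \JJ_\beta\, y^\beta q^{(\beta, h^{(1)} + h^{(2)})} q^\Omega.
\end{equation}
This is \cite[(4.1)]{Sun} after the shift of $\mu$ by $-(h^{(1)} + h^{(2)})/2$ made there. Equivalently,
\begin{equation} \label{eq:abrr2}
\JJ = \Theta \sum_\beta \JJ_\beta\, y^\beta q^{(\beta, \beta + 2h^{(2)})}.
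\end{equation}
This determines the $\JJ_\beta$ recursively, so there is at most one solution. Proposition \ref{prop:inter} will supply it. The operator $\LL$ is finite and has constant term $q^\Omega$. For $v \in X[\sigma]$ and $v' \in Y[-\sigma]$, equation (\ref{eq:abrr}) becomes
\begin{equation} \label{eq:abrr0}
\cR_{YX}\LL_{XY}(\mu)(v \otimes v') = q^{(2\mu + \sigma, \sigma)}\, q_X^{-2\mu}\, \LL_{XY}(\mu)(v \otimes v').
\end{equation}

The exchange operator is $\RR_{XY} = \LL_{XY}^{-1}\cR_{XY}\LL_{YX}$. The operator $\QQ = m_{21}(1 \otimes S)\LL$ is characterized by
\begin{equation} \label{eq:Q}
\langle w, \QQ(\mu)v\rangle = \operatorname{ev}\big(\LL_{XX^*}(\mu)(v \otimes w)\big), \qquad v \in X,\ w \in X^*.
\end{equation}
It is finite, invertible, and of weight zero. For a list $\bX$, put
\begin{gather*}
\JJ_\bX = \JJ_{X_1, X_2 \otimes \cdots \otimes X_m} \cdots \JJ_{X_{m-1}, X_m}, \qquad
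\LL_\bX = \LL_{X_1, X_m \otimes \cdots \otimes X_2} \cdots \LL_{X_{m-1}, X_m},\\
\QQ_\bX(\mu) = \prod_j \QQ_{X_j}(\mu - h^{(j \cdots m)}).
\end{gather*}
By (\ref{eq:abrr}) and induction on $m$,
\begin{equation} \label{eq:JL}
\JJ_\bX(\mu) = c\, \LL_\bX(\mu),
\end{equation}
where $c$ is a product of $\cR$-matrices. It is a module isomorphism between the completions of $X^\op$ and $X_1 \otimes \cdots \otimes X_m$, and it does not depend on $\mu$.

\subsection{Right and left intertwiners}

Identify $M(\mu)$ with $U^-$, with highest weight vector $1$. By (\ref{eq:comm}), for $b \in U^-_{-\beta} \subset M(\mu)$ we have $S(e_i)b = \partial_i b - y_iq^{(\alpha_i, \beta)}\partial_i'b$. If we identify $M(\mu)^*$ with $U^-$ by Lusztig's form, then $e_i$ acts on it by
\[
e_i \cdot b = f_ib - y_iq^{(\alpha_i, \beta)}bf_i, \qquad \text{where } f_ib \in U^-_{-\beta}.
\]
At $y = 0$, the map $u \mapsto u \cdot 1$ is the isomorphism $U^+ \to U^-$ sending $e_i$ to $f_i$. Hence this map is invertible over $\CC[[y]]$, and $M(\mu)^*$ is free of rank one over $U^+$. The inverse map $t_\mu: U^- \to U^+[[y]]$ satisfies $t_\mu(1) = 1$ and
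\begin{equation} \label{eq:t}
t_\mu(f_ib) - y_iq^{(\alpha_i, \beta)}t_\mu(bf_i) = e_it_\mu(b), \qquad \text{where } f_ib \in U^-_{-\beta}.
\end{equation}

Below, $\hotimes$ denotes the product over the weight spaces of the Verma module. The \emph{leading term} of an intertwiner is the coefficient of $1$ in the image of $1$.

\begin{prop} \label{prop:inter}
The ABRR equation has the solution $\JJ(\mu) = \sum_b b \otimes t_{\mu - h^{(2)}}(b)$. For $v \in X[\nu]$ there are intertwiners
\[
\Phi^v: M(\mu) \to M(\mu - \nu) \hotimes X \qquad \text{and} \qquad \phi^v: M(\mu) \to X \hotimes M(\mu - \nu)
\]
with
\begin{equation} \label{eq:sing}
\Phi^v(1) = \sum_b b \otimes t_{\mu - \nu}(b)v, \qquad \phi^v(1) = q^{(\nu, \mu - \nu - \rho)}\sum_b q^{-(\beta, \mu + \rho)}\, t_{\mu - \nu}(b)v \otimes b,
\end{equation}
and $\Phi^v = \cR_{XM}\phi^v$. Intertwiners of either kind are determined by their leading terms.
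\end{prop}
\begin{proof}
Write $M = M(\mu - \nu)$. Singular vectors in $M \hotimes X$ are the same as $U^+$-linear maps $M^* \to X$. Since $M^*$ is free, there is exactly one with leading term $v$, namely the first vector in (\ref{eq:sing}).

Consider a vector $\sum \xi_\beta$ whose components have weight $\nu + \beta$ in $X$ and total weight $\mu - \rho$. With $\beta = \gamma + \alpha_i$, the conditions for it to be singular in $M \hotimes X$ and in $X \hotimes M$ are, respectively,
\[
e_i^M\xi_\beta + q^{(\alpha_i, \mu - \nu - \rho - \gamma)}e_i^X\xi_\gamma = 0 \qquad \text{and} \qquad q^{(\alpha_i, \nu + \beta)}e_i^M\xi_\beta + e_i^X\xi_\gamma = 0.
\]
The rescaling $\xi_\beta \mapsto q^{-(\beta, \mu + \rho)}\xi_\beta$ is a bijection from solutions of the first system to solutions of the second. This gives $\phi^v$ and its uniqueness.

The intertwiner $\cR_{XM}\phi^v$ has leading term $v$, so it equals $\Phi^v$. Evaluating at $1$ gives
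\[
\sum_b b \otimes t_{\mu - \nu}(b)v = \Theta\sum_b y^\beta q^{(\beta, \beta + 2\nu)}\, b \otimes t_{\mu - \nu}(b)v
\]
in $U^- \hotimes X$. This is (\ref{eq:abrr2}) for the stated $\JJ$.
\end{proof}

By (\ref{eq:sing}), each power series coefficient of $\phi^v(b)$ is a finite sum. Left intertwiners can therefore be composed without further completion.

\subsection{Fusion and duality}

For homogeneous $v = v_1 \otimes \cdots \otimes v_m$, write $\phi^{[v]} = \phi^{v_1} \cdots \phi^{v_m}$, and extend linearly in $v$. This intertwiner takes values in the tensor product of $X^\op$ with a Verma module.

\begin{lemma} \label{lem:fusion}
On $M(\mu)$ we have $\Phi^{v_1} \cdots \Phi^{v_m} = \Phi^{\JJ_\bX(\mu)v}$ and $\phi^{[v]} = \phi^{\LL_\bX(\mu)v}$.
\end{lemma}
\begin{proof}
By induction, take $m = 2$ and compare leading terms. Let $v_i$ have weight $\nu_i$, and put $\nu = \nu_1 + \nu_2$. For $b \in U^-_{-\beta}$, the extreme terms of $\Delta(b)$ are $1 \otimes b$ and $b \otimes q^{-\beta}$. Hence the coefficient of $1$ is $bv_1$ in $\Phi^{v_1}(b)$, and $q^{(\nu_1 - \beta, \mu - \nu - \rho)}bv_1$ in $\phi^{v_1}(b)$. By (\ref{eq:sing}), the two compositions have leading terms
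\[
\sum_b bv_1 \otimes t_{\mu - \nu_2}(b)v_2 \qquad \text{and} \qquad q^{(\nu, \mu - \nu - \rho)}\sum_b y^\beta q^{(\beta, \nu) + (\nu_1, \nu_2)}\, bv_1 \otimes t_{\mu - \nu_2}(b)v_2.
\]
These are the leading terms of $\Phi^{\JJ v}$ and $\phi^{\LL v}$.
\end{proof}

Composition is associative, so $\LL_\bX$ can be computed by first fusing blocks of consecutive factors and then fusing the blocks. In particular, let $\bX'$ be the list $\bX$ with $X_p$ and $X_{p+1}$ interchanged. Fusing this pair first and using the definition of $\RR$, we get
\begin{equation} \label{eq:exchange}
\LL_{\bX'}(\mu)\, \RR_{X_{p+1}X_p}(\mu - h^{(p+2 \cdots m)}) = \cR_{X_{p+1}X_p}\, \LL_\bX(\mu).
\end{equation}

Define the non-degenerate pairing $B^\bX_\lambda(w, v) = \langle w, \QQ_\bX(\lambda)v\rangle$.

\begin{lemma} \label{lem:dual}
If $v$ and $w$ have total weights $\nu$ and $-\nu$, then
\[
B^\bX_\lambda(w, v) = \big\langle \LL_{\bX^*}(\lambda - \nu)w,\ \QQ_{X^\op}(\lambda - \nu)\LL_\bX(\lambda)v\big\rangle.
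\]
\end{lemma}
\begin{proof}
For a single module, Lemma \ref{lem:fusion} and (\ref{eq:Q}) show that $\operatorname{ev} \circ \phi^v\phi^w$ acts on $M(\kappa)$ by the scalar $\langle w, \QQ(\kappa)v\rangle$. Now compose $\phi^{v_1} \cdots \phi^{v_m}\phi^{w_m} \cdots \phi^{w_1}$, acting on $M(\lambda - \nu)$, with all $m$ evaluations. Removing the pairs one at a time from the middle gives the left side. Fusing the $v_i$ and the $w_i$ first gives the right side.
\end{proof}

\section{Normalized trace functions} \label{sec:tr}

In this section we compute the traces of single intertwiners. For any weight module $X$, define operators on $X[0]$ by
\[
\psi(\lambda, \mu)v = \delta_q(\lambda)\Tr|_{M(\mu)}(\Phi^vq^{2\lambda}) \qquad \text{and} \qquad E(\lambda, \mu)v = \delta_q(\lambda)\Tr|_{M(\mu)}(\phi^vq^{2\lambda}).
\]
We give a closed formula for $E$, deduce that $E$ is symmetric, and then compare $E$ with $\psi$.

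\subsection{The closed formula}

\begin{prop} \label{prop:closed}
On $X[0]$, the operator $E(\lambda, \mu)$ is the action of
\begin{equation} \label{eq:closed}
\EE(\lambda, \mu) = q^{2(\lambda, \mu)}\sum_b q^{(\beta, \beta)}x^\beta y^\beta\ \overline{t_\lambda(b^\circ)}\ t_\mu(b).
\end{equation}
\end{prop}
\begin{proof}
Write $M = M(\mu)$. Any $u \in X \otimes M$, singular or not, defines a $U^-$-linear map $\phi_u: M \to X \otimes M$ by $\phi_u(b) = \Delta(b)u$. For $u$ of weight $\mu - \rho$, put
\[
\tau(u) = q^{-2(\lambda, \mu)}\delta_q(\lambda)\Tr|_M(\phi_uq^{2\lambda}) \in X[0][[x]].
\]
The diagonal blocks of $\phi_{v \otimes 1}$ are $v \otimes \mathrm{id}$, so $\tau(v \otimes 1) = v$.

Let $r_i: M \to M$ be right multiplication by $f_i$. The operator $K_i^{-1} \otimes r_i$ commutes with every $\Delta(f_j)$. Therefore
\[
\phi_{(K_i^{-1} \otimes r_i)u} = (K_i^{-1} \otimes r_i)\phi_u \qquad \text{and} \qquad \phi_{\Delta(f_i)u} = \phi_ur_i.
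\]
Take $u$ of weight $\mu - \rho + \alpha_i$, and move $r_i$ around the trace. Since $q^{2\lambda}r_i = x_ir_iq^{2\lambda}$ and $K_i$ is trivial on $X[0]$, we obtain $\tau((K_i^{-1} \otimes r_i)u) = x_i\tau(\Delta(f_i)u)$. For $u = v \otimes b$ with $b \in U^-_{-\gamma}$, $v \in X[\beta]$, and $\beta = \gamma + \alpha_i$, this reads
\begin{equation} \label{eq:tau}
\tau(v \otimes bf_i) - x_iq^{(\alpha_i, \beta)}\tau(v \otimes f_ib) = x_iq^{(\alpha_i, \beta + \gamma - \mu + \rho)}\tau(f_iv \otimes b).
\end{equation}
This recursion determines $\tau$ from its values on $X[0] \otimes 1$. Indeed, if two solutions agree in degrees less than $\beta$, then (\ref{eq:tau}) makes their difference in degree $\beta$ divisible by every power of the ideal $(x_0, \ldots, x_r)$.

Now compare (\ref{eq:tau}) with (\ref{eq:t}), written for $\lambda$ and $b^\circ$. Since $(bf_i)^\circ = f_ib^\circ$, $\overline{e_ia} = \overline{a}f_i$, and $(\alpha_i, \beta + \gamma) = (\beta, \beta) - (\gamma, \gamma)$, the solution is
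\[
\tau(v \otimes b) = x^\beta q^{(\beta, \beta - \mu + \rho)}\ \overline{t_\lambda(b^\circ)}\, v \qquad \text{for } b \in U^-_{-\beta},\ v \in X[\beta].
\]
Finally, $E(\lambda, \mu)v = q^{2(\lambda, \mu)}\tau(\phi^v(1))$ for $v \in X[0]$. Substituting (\ref{eq:sing}) with $\nu = 0$ gives (\ref{eq:closed}).
\end{proof}

\subsection{Symmetry of the left trace}

\begin{prop} \label{prop:Esym}
For $v \in X[0]$ and $w \in X^*[0]$, we have $\langle w, E(\lambda, \mu)v\rangle = \langle E(\mu, \lambda)w, v\rangle$.
\end{prop}
\begin{proof}
The sum (\ref{eq:closed}) does not depend on the orthonormal basis, and $\{b^\circ\}$ is another such basis. Hence $\overline{\EE(\mu, \lambda)} = \EE(\lambda, \mu)$. By (\ref{eq:antipode}),
\[
S(\EE(\mu, \lambda)) = \vartheta(\EE(\lambda, \mu)).
\]
It remains to show that $\vartheta(\EE)$ and $\EE$ act identically on $X[0]$. By Proposition \ref{prop:closed}, this says that $X$ and its twist $X^\vartheta$ have the same operator $E$.

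Let $M'$ be the restricted dual of $M = M(\mu)$, with the action defined by $S^{-1}$. Transposing $\phi^v$ in the Verma factor gives the intertwiner $M' \to M' \hotimes X$, $\xi \mapsto (1 \otimes \xi) \circ \phi^v$. Since $\vartheta$ reverses the coproduct, this is also an intertwiner $M'^\vartheta \to X^\vartheta \hotimes M'^\vartheta$. The element $S^{-1}(e_i)$ is a multiple of $S(e_i)$, so $M'$, like $M^*$, is freely generated over $U^+$ by its lowest vector. Thus $M'^\vartheta \cong M$, and its weight space of weight $\eta$ is $M[\eta]^*$.

We have obtained a left intertwiner for $X^\vartheta$ with leading term $v$. Its diagonal blocks are the transposes of those of $\phi^v$, so they have the same traces.
\end{proof}

\subsection{Comparing the two traces}

\begin{prop} \label{prop:compare}
We have $E(\lambda, \mu) = \QQ(\lambda)\psi(\lambda, \mu)$ on $X[0]$.
\end{prop}
\begin{proof}
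Label $M(\mu), X, X^*$ by $0, 1, 2$. For $v \in X[0]$ and $w \in X^*[0]$, put
\[
Z = \delta_q(\lambda)\Tr_0\big(\cR^{20}\Phi^vq_0^{2\lambda}\big)w \in X \otimes X^*.
\]
Since $\phi^v = \cR_{XM}^{-1}\Phi^v$ and $\cR^{-1} = (S \otimes 1)\cR$, we have $\operatorname{ev}(Z) = \langle w, Ev\rangle$. Move $\cR^{20}$ around the trace, using $q_0^{2\lambda}\cR^{20} = q_2^{-2\lambda}\cR^{20}q_0^{2\lambda}q_2^{2\lambda}$ and $\Phi^v\cR^{20} = \cR^{21}\cR^{20}\Phi^v$. This gives
\[
Z = q_2^{-2\lambda}\cR^{21}Z = q_1^{2\lambda}\cR^{21}Z.
\]
This equation determines the components $Z_\beta \in X[-\beta] \otimes X^*[\beta]$ recursively from $Z_0 = \psi v \otimes w$. By (\ref{eq:abrr0}) with $\sigma = 0$, its solution is $Z = \LL(\lambda)(\psi v \otimes w)$. Now apply (\ref{eq:Q}).
\end{proof}

In particular, $\psi = \QQ^{-1}E$ is $q^{2(\lambda, \mu)}$ times a finite operator, so it commutes with the map $c$ of (\ref{eq:JL}). For $u \in X^\op[0]$, or in its completion, put
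\[
G_\bX(\lambda; u) = \LL_\bX(\lambda)^{-1}\psi(\lambda, \mu)u.
\]
By Lemma \ref{lem:fusion}, $\delta_q(\lambda)\Psi^\bV = \psi\,\JJ_\bV(\mu)$. The factors $c$ in (\ref{eq:F}) therefore cancel, leaving
\begin{equation} \label{eq:FG}
F^\bV(\lambda, \mu)v = G_\bV\big(\lambda;\ \LL_\bV(\mu)\QQ_{\bV^*}(\mu)^{-\top}v\big).
\end{equation}
This also shows that the power series coefficients of $F^\bV$ are Laurent polynomials in $z_1, \ldots, z_n$.

\section{Macdonald symmetry identity} \label{sec:sym}

In this section we deduce the symmetry of $F$ from that of $E$. We also record the form of the symmetry that leads to the difference equations.

\subsection{The statement and its proof}

\begin{theorem}[Macdonald symmetry identity] \label{thm:sym}
We have $F^{\bV}(\lambda, \mu)^\top = F^{\bV^*}(\mu, \lambda)$.
\end{theorem}
\begin{proof}
By (\ref{eq:FG}), Lemma \ref{lem:dual}, and Proposition \ref{prop:compare},
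\begin{equation} \label{eq:symform}
\QQ_\bV(\lambda)\, F^\bV(\lambda, \mu)\, \QQ_{\bV^*}(\mu)^\top = \LL_{\bV^*}(\lambda)^\top E(\lambda, \mu)\, \LL_\bV(\mu).
\end{equation}
The module $V_j^{**}$ is $V_j$ twisted by $S^2$, which is conjugation by $q^{-2\rho}$. Since $\LL$ and $\QQ$ have weight zero, they give the same linear operators for $\bV^{**}$ as for $\bV$. Write (\ref{eq:symform}) for $\bV^*$, interchange $\lambda$ and $\mu$, and transpose. By Proposition \ref{prop:Esym}, the result is (\ref{eq:symform}) with $F^{\bV^*}(\mu, \lambda)^\top$ in place of $F^\bV(\lambda, \mu)$. The outer factors are invertible, so the two are equal.
\end{proof}

\subsection{The trace over $M(\lambda)$}

\begin{corr} \label{corr:recip}
For any list $\bX$ and any $w, u$ of weight zero,
\[
B^\bX_\lambda\big(w, G_\bX(\lambda; u)\big) = \delta_q(\mu)\big\langle \Tr|_{M(\lambda)}(\phi^{[w]}q^{2\mu}),\ u\big\rangle.
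\]
\end{corr}
\begin{proof}
By Lemma \ref{lem:dual} and Propositions \ref{prop:compare} and \ref{prop:Esym}, the left side equals
\[
\langle \LL_{\bX^*}(\lambda)w, E(\lambda, \mu)u\rangle = \langle E(\mu, \lambda)\LL_{\bX^*}(\lambda)w, u\rangle.
\]
Now apply Lemma \ref{lem:fusion}.
\end{proof}

\section{Macdonald-Ruijsenaars equations} \label{sec:mr}

In this section we obtain the Macdonald-Ruijsenaars equations by computing a trace over $W^* \otimes M(\lambda)$ in two ways.

\subsection{The statement}

\begin{theorem}[Macdonald-Ruijsenaars equations and their duals] \label{thm:mr}
For $F = F^\bV(\lambda, \mu)$ and any lowest weight module $W$, we have $\DD_W F = \chi_W(q^{-2\mu}) F$ and $\DD_W^\vee F^\top = \chi_W(q^{-2\lambda}) F^\top$.
\end{theorem}

By Theorem \ref{thm:sym}, the second equation is the first one for $\bV^*$, so we need only prove the first.

\subsection{The adjoint operator}

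Write $\DD_W = \sum_\nu \DD_\nu T_\nu$ and $V' = V_1^* \otimes \cdots \otimes V_n^*$. By (\ref{eq:exchange}), $\DD_\nu$ is the trace over $W[\nu]$ of
\[
\mathsf{R} = \LL_{(W, \bV)}(\lambda)^{-1}\, \cR_{W, V^\op}\, \LL_{(\bV, W)}(\lambda).
\]
Let $\DD_\nu'$ be the trace over $W^*[-\nu]$ of
\[
\mathsf{R}' = \LL_{(W^*, \bV^*)}(\lambda - \nu)^{-1}\, \cR_{W^*, V'}\, \LL_{(\bV^*, W^*)}(\lambda - \nu).
\]
Only finitely many terms of $\cR$ contribute to each power series coefficient of these traces.

\begin{lemma} \label{lem:adj}
For $v, w$ of weight zero, $B_\lambda^\bV(w, \DD_\nu v) = B^\bV_{\lambda - \nu}(\DD_\nu'w, v)$.
\end{lemma}
\begin{proof}
The transpose of $\cR_{W, V^\op}$ is $\cR_{W^*, V'}$, and $\QQ$ commutes with module maps. For $a \in W[\nu]$ and $a' \in W^*[-\nu]$, Lemma \ref{lem:dual} therefore gives
\[
B^{(W, \bV)}_\lambda\big(w \otimes a', \mathsf{R}(v \otimes a)\big) = B^{(\bV, W)}_\lambda\big(\mathsf{R}'(w \otimes a'), v \otimes a\big).
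\]
On $V[0] \otimes W[\nu]$, these two pairings are defined by $\QQ_\bV(\lambda) \otimes \QQ_W(\lambda - \nu)$ and $\QQ_\bV(\lambda - \nu) \otimes \QQ_W(\lambda - \nu)$, respectively. Sum over bases $\{a\}$ and $\{a'\}$ that are dual for the common factor $\QQ_W(\lambda - \nu)$.
\end{proof}

\subsection{Proof of the Macdonald-Ruijsenaars equations}

For $w$ of weight zero, consider
\[
N = \cR_{W^*, V'} \circ (1 \otimes \phi^{[w]}): W^* \otimes M(\lambda) \to V' \otimes W^* \otimes M(\lambda).
\]
The non-Cartan terms of $\cR$ raise the weight in $W^*$, so they do not contribute to the trace of $Nq^{2\mu}$. The Cartan term acts trivially, because the trace has weight zero in $V'$. Hence
\begin{equation} \label{eq:tr1}
\Tr(Nq^{2\mu}) = \chi_W(q^{-2\mu})\Tr|_{M(\lambda)}(\phi^{[w]}q^{2\mu}).
\end{equation}

On the other hand, $a' \otimes m \mapsto \phi^{a'}(m)$ defines an isomorphism
\[
\bigoplus_\nu W^*[-\nu] \otimes M(\lambda - \nu) \to W^* \otimes M(\lambda).
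\]
Indeed, the weight spaces are finite-dimensional. Moreover, once the prefactor in (\ref{eq:sing}) is removed, this map is the identity modulo the $x_i^{1/2}$, since $K_i^{-1}$ acts on $M(\lambda)$ by multiples of $x_i^{1/2}$. By Lemma \ref{lem:fusion},
\[
N\phi^{a'} = \sum \phi^{a''}\phi^{[w']}, \qquad \text{where } \sum a'' \otimes w' = \mathsf{R}'(w \otimes a').
\]
Computing the trace in this decomposition gives
\begin{equation} \label{eq:tr2}
\Tr(Nq^{2\mu}) = \sum_\nu \Tr|_{M(\lambda - \nu)}\big(\phi^{[\DD_\nu'w]}q^{2\mu}\big).
\end{equation}
The sum converges in $y$ because the weights of $W$ are bounded below.

Pair (\ref{eq:tr1}) and (\ref{eq:tr2}) with $\delta_q(\mu)u$. By Corollary \ref{corr:recip} and Lemma \ref{lem:adj},
\[
\chi_W(q^{-2\mu})B^\bV_\lambda\big(w, G_\bV(\lambda; u)\big) = \sum_\nu B^\bV_{\lambda - \nu}\big(\DD_\nu'w, G_\bV(\lambda - \nu; u)\big) = B^\bV_\lambda\big(w, \DD_WG_\bV(\lambda; u)\big).
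\]
Since $B_\lambda^\bV$ is non-degenerate, Theorem \ref{thm:mr} follows from (\ref{eq:FG}). \qed

\section{$q$-KZB and dual $q$-KZB equations} \label{sec:kzb}

In this section we obtain the $q$-KZB equations from cyclicity of the trace over $M(\lambda)$.

\subsection{The statement}

\begin{theorem}[$q$-KZB equations and their duals] \label{thm:kzb}
For $F = F^\bV(\lambda, \mu)$ and $1 \le j \le n$, we have $F = \KK_j F D_j$ and $F^\top = \KK_j^\vee F^\top D_j^\vee$.
\end{theorem}

Again Theorem \ref{thm:sym} reduces the second equation to the first. The factors of $\KK_j$ are applied in turn. We will prove
\begin{equation} \label{eq:kzb}
\RR_j^+F = \Gamma_j\RR_j^-FD_j
\end{equation}
weight component by weight component. This suffices, since the left side takes values in the completion of $V$, on which $\RR_j^+$ is invertible.

\subsection{A three-point ABRR equation}

Put $A = V_{j-1} \otimes \cdots \otimes V_1$, $Y = V_j$, and $C = V_n \otimes \cdots \otimes V_{j+1}$. Fix $v \in V_1[\nu_1] \otimes \cdots \otimes V_n[\nu_n]$ of total weight zero, and put $u = \LL_\bV(\mu)v \in C \otimes Y \otimes A$. The next identity is a form of the $q$-KZ equation of \cite{FR}.

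\begin{lemma} \label{lem:kz}
With $d_j$ as in (\ref{eq:dj}), we have $\cR_{CY}u = d_j\, q_Y^{-2\mu}\cR_{YA}u$.
\end{lemma}
\begin{proof}
Let $\sigma = \nu_1 + \cdots + \nu_{j-1}$ and $\sigma' = \sigma + \nu_j$. Cut $\bV$ into two blocks, first just before $V_j$ and then just after it. In these two cases (\ref{eq:abrr0}) gives
\[
\cR_{CA}\cR_{YA}u = q^{(2\mu + \sigma, \sigma)}q_A^{-2\mu}u \qquad \text{and} \qquad \cR_{CA}\cR_{CY}u = q^{(2\mu + \sigma', \sigma')}q_Y^{-2\mu}q_A^{-2\mu}u.
\]
The ratio of the two scalars is $d_j$. On each weight component of $Y$, the operator $q_Y^{-2\mu}$ is a scalar and $\cR_{CA}$ is invertible, so we may cancel $\cR_{CA}$.
\end{proof}

\subsection{Proof of the $q$-KZB equations}

The operator $\QQ_{\bV^*}(\mu)^\top$ preserves the weight of each factor. By (\ref{eq:FG}), it is therefore enough to show that $G = G_\bV(\lambda; u)$ satisfies $\RR_j^+G = d_j\Gamma_j\RR_j^-G$.

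Let $\bV^+$ and $\bV^-$ be the list $\bV$ with $V_j$ moved to the right end and to the left end. By (\ref{eq:exchange}), and because $\psi$ commutes with module maps,
\[
\RR_j^+G = G_{\bV^+}(\lambda; \cR_{CY}u) \qquad \text{and} \qquad \RR_j^-G = G_{\bV^-}(\lambda; \cR_{YA}u).
\]
Take homogeneous $w_i \in V_i^*$ of total weight zero, with $w_j$ of weight $-\kappa$, and let $w$ be their tensor product. Let $\phi'$ be the product of the $\phi^{w_i}$ with $i \ne j$, in decreasing order of $i$. By the definition of $\QQ_\bX$, the functionals $B^{\bV^+}_\lambda(w, \cdot)$ and $B^{\bV^-}_{\lambda - \kappa}(w, \cdot)$ coincide; call them $\ell$. The functional $\ell$ only sees vectors of weight $\kappa$ in $V_j$, on which $\Gamma_j$ replaces $\lambda$ by $\lambda - \kappa$. So Corollary \ref{corr:recip} gives
\begin{align*}
\ell(\RR_j^+G) &= \delta_q(\mu)\big\langle \Tr|_{M(\lambda)}(\phi^{w_j}\phi'q^{2\mu}),\ \cR_{CY}u\big\rangle,\\
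\ell(\Gamma_j\RR_j^-G) &= \delta_q(\mu)\big\langle \Tr|_{M(\lambda - \kappa)}(\phi'\phi^{w_j}q^{2\mu}),\ \cR_{YA}u\big\rangle.
\end{align*}
Since $\phi^{w_j}q^{2\mu} = q_{Y^*}^{2\mu}q^{2\mu}\phi^{w_j}$, cyclicity of the trace gives, in each weight component,
\[
\Tr|_{M(\lambda - \kappa)}(\phi'\phi^{w_j}q^{2\mu}) = q_{Y^*}^{2\mu}\Tr|_{M(\lambda)}(\phi^{w_j}\phi'q^{2\mu}).
\]
The transpose of $q_{Y^*}^{2\mu}$ is $q_Y^{-2\mu}$. By Lemma \ref{lem:kz}, the convergent sums over weight components defining $\ell(\RR_j^+G)$ and $d_j\ell(\Gamma_j\RR_j^-G)$ thus agree term by term. The functionals $\ell$ separate vectors, which proves (\ref{eq:kzb}) and Theorem \ref{thm:kzb}. \qed

\begin{remark}
The two corrections described in the introduction can be checked on leading terms. At $x = 0$, the operators $q^{-2(\lambda, \mu)}F$ and $\RR_j^\pm$ are triangular for the same order on $(\nu_1, \ldots, \nu_n)$. The diagonal blocks of $F$ are invertible, and those of each $\RR$ are $q^{-\Omega}$. If $\Gamma_j$ is the shift by $\mp h^{(j)}$, the diagonal blocks of (\ref{eq:kzb}) force $D_j$ to act by
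\[
q^{\pm2(\mu, \nu_j) + (\nu_j, \nu_j) + 2\sum_{i<j}(\nu_i, \nu_j)}.
\]
The $D_j$ of \cite{Sun} contains $q^{+2(\mu, \nu_j)}$, so the shift must be by $-h^{(j)}$, and the factor $2$ in front of the sum is necessary. This factor is also present in \cite[(1.14)]{EV}.
\end{remark}

\end{document}
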